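\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Cmp}{{\tt CompareDeterminants}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title{The complexity of membership testing in solvable matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm to test membership in a finitely
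generated triangularizable subgroup of $\GL(n,\Q)$, with $n$ part
of the input. It runs in polynomial time for all groups of
triangular matrices over $\Q$ or over a Galois number field. We
also identify the obstacle to going further. For triangularizable
subgroups of $\GL(n,\Z[1/p])$, membership testing is
polynomial-time equivalent to comparing the $p$-adic absolute
values of two determinants with algebraic entries. Consequently, a
polynomial-time membership test for solvable matrix groups would
derandomize symbolic determinant identity testing.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the cost of deciding whether a matrix
lies in a finitely generated solvable subgroup of $\GL(n,\Q)$.
Detinko, Flannery, and O'Brien \cite{DFO} compute with linear
groups by passing to finite congruence images. In this way they
decide finiteness, and test membership in finite groups. We show
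how far congruence images can be taken when the group is infinite
and solvable.

Membership is undecidable in general, already for subgroups of
$\SL(4,\Z)$ \cite{Mihailova}. Kopytov \cite{Kopytov} proved in 1968
that it is decidable for solvable groups over number fields.
Polynomial-time algorithms have been published only for narrower
classes. Babai, Beals, Cai, Ivanyos, and Luks \cite{BBCIL} treat
abelian groups. Beals \cite{Beals} recognizes solvable-by-finite
groups in polynomial time, and gives a Las Vegas membership test
for those that are abelian-by-finite. Subgroups of a fixed
nilpotent group are handled in \cite{MMNV}. There are also
practical algorithms for polycyclic groups \cite{AE}, and for
computing ranks of solvable-by-finite groups \cite{Rank}.

We work with \emph{triangularizable} groups: those conjugate over
$\overline{\Q}$ to a group of upper triangular matrices. By the
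Lie--Kolchin--Mal'cev theorem, every solvable-by-finite subgroup of
$\GL(n,\Q)$ has such a subgroup of finite index. A finitely
generated triangularizable group need not be finitely presented,
and its unipotent radical need not be finitely generated. We prove
three results. Throughout, $n$ is part of the input and algorithms
are deterministic.

First, membership in a triangularizable group can be tested in time
polynomial in the input length and the degree of the field
generated by the eigenvalues of the generators
(Theorem~\ref{Main}). No integers are factored. Hence membership is
in polynomial time for all finitely generated groups of triangular
matrices over $\Q$, over a fixed number field, or over a Galois
number field given with the input.

Second, we characterize the complexity when the eigenvalues are
unrestricted. Fix a prime $p$. Membership in triangularizable
subgroups of $\GL(n,\Z[1/p])$ is polynomial-time equivalent to
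deciding whether $|\det A|_p<|\det B|_p$, for matrices $A$, $B$
whose entries are suitably specified algebraic numbers in $\Z_p$
(Theorems~\ref{Upper} and \ref{Lower}). This is a $p$-adic relative
of the problem of comparing sums of square roots.

Third, symbolic determinant identity testing reduces to membership
in center-by-metabelian subgroups of $\SL(n,\Z[1/p])$
(Corollary~\ref{SDIT}). So the theorem of \cite{BBCIL} cannot be
extended from abelian to solvable groups without proving circuit
lower bounds.

The lower bound applies to every class containing these groups. Our
upper bound for a general solvable-by-finite group depends also on
the index of a triangularizable subgroup (Remark~\ref{Index}). The
algorithms have not been implemented, and we do not optimize
exponents.

Sections~\ref{Unipotent} and \ref{Normal} reduce membership testing
to a question about the normal closure of a set of unipotent
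matrices. Section~\ref{Analysis} contains the main estimates. The
algorithms appear in Section~\ref{Algorithms}, and the lower bounds
in Section~\ref{Hardness}.

\section{Unipotent groups and their congruence images}
\label{Unipotent}

We begin by fixing notation. The input is
$S=\{g_1,\ldots,g_r\}\subseteq\GL(n,\Q)$ and $h\in\GL(n,\Q)$, of
total bit length $s$. Put $G=\gp{S}$ and $X=S\cup S^{-1}$. A
quantity is \emph{polynomially bounded} if it is at most
$s^{O(1)}$, with an effective absolute constant. An object is
\emph{small} if its bit length is polynomially bounded. We use
freely that linear algebra over $\Q$ and $\Z$ takes polynomial time
\cite{Schrijver}. Matrices act on row vectors, and $x^g=g^{-1}xg$.
The valuation $v_p$ and absolute value $|\cdot|_p$ are extended to
$\overline{\Q}_p$, with $v_p(p)=1$.

Write $\UT(n,R)$ for the upper unitriangular group over a ring $R$,
and set $\nu=(n!)^{3n^2}$. The next lemma is a quantitative form of
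a familiar fact (cf.\ \cite[Chapter 6]{Segal}). What matters to us
is that $\nu$ is small.

\begin{lemma}\label{LieRing}
Let $Y\subseteq\UT(n,\Q)$, and let $\Lambda$ be the Lie ring
generated by $\log Y$. Then
$\exp(\nu\Lambda)\subseteq\gp{Y}\subseteq\exp(\nu^{-1}\Lambda)$.
\end{lemma}
\begin{proof}
Put $\Gamma=\gp{Y}$ and $q=(n!)^3$. By Dynkin's formula, if the
$x_i$ are strictly upper triangular then
$\log(e^{x_1}\cdots e^{x_l})-\sum x_i$ is a $q^{-1}\Z$-linear
combination of brackets of weight at least $2$ in the $x_i$.

Let $M_c$ be the $\Z$-span of all $q^{1-k}z$, where $z$ is a bracket
of weight $k\geq c$ in $\log Y$. Then $M_n=0$ and
$[M_a,M_b]\subseteq qM_{a+b}$. Hence $P_c=\exp M_c$ is a group, and
\[
\log[e^x,e^y]\equiv[x,y]\pmod{M_{c+2}}\qquad(x\in M_c,\ y\in M_1).
\]
So the $P_c$ form a central series of $P_1$, and $\log$ induces
isomorphisms $P_c/P_{c+1}\cong M_c/M_{c+1}$. By induction, each
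left-normed bracket of weight $c$ in $\log Y$ is congruent modulo
$M_{c+1}$ to the logarithm of an element of $\Gamma\cap P_c$. These
brackets generate $q^{c-1}(M_c/M_{c+1})$. Thus $\Gamma P_{c+1}$ is
normal in $\Gamma P_c$, with quotient of exponent dividing
$q^{c-1}$. It follows that $a^\nu\in\Gamma$ for all $a\in P_1$. Since
$\Gamma\leq P_1$ and $\Lambda\subseteq M_1\subseteq\nu^{-1}\Lambda$,
both inclusions hold.
\end{proof}

We compute in congruence images by the usual sifting method (cf.\
\cite[Chapter 9]{Sims}). The modulus need not be factored.

\begin{lemma}\label{Sift}
Given $e\geq 2$ in binary and generators of $H\leq\UT(n,\Z/e\Z)$, in
polynomial time we can find at most $n^2$ generators of $H$, and
test membership in $H$.
\end{lemma}
\begin{proof}
Order the $l=\binom n2$ positions above the diagonal by their
distance from it. Let $V_k$ be the subgroup of $\UT(n,\Z/e\Z)$ whose
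elements vanish in the first $k-1$ positions. These subgroups form
a central series, and the $k$th entry is a homomorphism
$\pi_k:V_k\to\Z/e\Z$ with kernel $V_{k+1}$.

We maintain $b_k\in H\cap V_k$ and divisors $d_k$ of $e$ with
$\pi_k(b_k)\equiv d_k$. Initially $b_k=1$ and $d_k=e$. To sift $x$,
for $k=1,\ldots,l$ we replace $x$ by $b_k^{-\pi_k(x)/d_k}x$, failing
if $d_k\nmid\pi_k(x)$. Sift the given generators, the powers
$b_k^{e/d_k}$, and the commutators $[b_i,b_k]$. After a failure at
step $k$, replace $d_k$ by $\gcd(d_k,\pi_k(x))$ and $b_k$ by the
corresponding element $b_k^\alpha x^\beta$, and start again. This
happens at most $l\log_2e$ times.

When there are no more failures, descending induction on $k$ shows
that the products $b_k^{a_k}\cdots b_l^{a_l}$, $0\leq a_i<e/d_i$,
form a group. For $k=1$ this group is $H$, and it consists of the
elements that sift successfully.
\end{proof}

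\section{Construction of normal generators}
\label{Normal}

\subsection{The abelian quotient}

Let $\mathcal A$ be the enveloping algebra of $G$ over $\Q$. Its
radical $J$ is the kernel of the trace form, and $G$ is
triangularizable if and only if $\mathcal A/J$ is commutative. This
can be checked in polynomial time, and we assume it from now on. We
also assume that $h\in\mathcal A$, since otherwise $h\notin G$.

Choose a small basis adapted to
$\Q^n\supseteq\Q^nJ\supseteq\Q^nJ^2\supseteq\cdots$, so that
$\mathcal A$ is block upper triangular. A block has \emph{level} $k$
if it lies $k$ steps above the block diagonal. Denote the block
diagonal part of $a$ by $\bar a$. Then
$\bar{\mathcal A}\cong\mathcal A/J$ is commutative and semisimple.
Let $U$ be the kernel of $G\to\bar G$. For $x\in\Z^r$, write
$g^x=g_1^{x_1}\cdots g_r^{x_r}$.

\begin{theorem}[\cite{BBCIL}]\label{Abelian}
Given commuting $a_1,\ldots,a_r,a\in\GL(n,\Q)$, we can decide in
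polynomial time whether $a_1^{x_1}\cdots a_r^{x_r}=a$ for some
$x\in\Z^r$. If so, then we can also find in polynomial time one
solution, and a basis of the lattice of solutions of
$a_1^{x_1}\cdots a_r^{x_r}=1$.
\end{theorem}

As in \cite{AE,DFO,Rank}, we obtain normal generators of a kernel by
evaluating relators of the image. Here the exponents are given in
binary, so $g^x$ may have exponential bit length. We therefore use
simultaneous repeated squaring. Write $x=2x'+\epsilon$, where $x'$
is $x/2$ rounded coordinatewise towards zero, and define
\[
w(0)=1,\qquad w(x)=w(x')^2g^{\epsilon}\quad(x\neq0).
\]
Then $w(x)\equiv g^x$ modulo $[G,G]$.

\begin{lemma}\label{Horner}
If $x$ and $\bar g^x$ are small, then $w(x)$ can be computed in
polynomial time.
\end{lemma}
\begin{proof}
Let $x=x^{(0)},x^{(1)},\ldots,x^{(l)}=0$ be the vectors in the
recursion, and put $w_j=w(x^{(j)})$. Choose a small integer $c$ that
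clears the denominators of $\bar g^x$ and the $\bar g_i^{\pm1}$, and
bounds the moduli of their complex eigenvalues. Each coordinate of
$x^{(j)}-2^{-j}x$ lies in $(-1,1)$. Hence
\[
|\chi(\bar w_j)|\leq|\chi(\bar g^x)|^{2^{-j}}
\prod_{i=1}^r\max\{|\chi(\bar g_i)|,|\chi(\bar g_i)|^{-1}\}
\]
for every algebra homomorphism
$\chi:\bar{\mathcal A}\to\overline\Q$ and every absolute value on
$\overline\Q$. So $c^{r+1}\chi(\bar w_j)$ is an algebraic integer
whose conjugates have modulus at most $c^{2r+2}$. If $a$ runs over a
small basis of $\bar{\mathcal A}$ consisting of integer matrices,
then the traces of $c^{r+1}\bar w_ja$ are therefore small integers.
The trace form on $\bar{\mathcal A}$ is non-degenerate, so
$\bar w_j$ is small.

Now choose a small integer $C$ that clears the denominators and
bounds the entries of all the $\bar w_j$, and of all the
$g^\epsilon$ that occur. We claim that an entry of $w_j$ at level $k$
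has denominator dividing $C^{1+2k(l-j)}$ and modulus at most
$C(nC)^{2k(l-j)}$. This is clear if $k=0$ or $j=l$. Otherwise, an
entry of $w_j=w_{j+1}^2g^\epsilon$ is a sum of at most $n^2$
products of three entries whose levels sum to $k$. By descending
induction on $j$, its denominator divides $C^{3+2k(l-j-1)}$ and its
modulus is at most $n^2C^3(nC)^{2k(l-j-1)}$. The claim follows
because $k\geq1$. Thus every $w_j$ is small.
\end{proof}

\begin{proposition}\label{NormalGens}
In polynomial time we can either show that $h\notin G$, or construct
a finite set $Y\subseteq U$ and $u\in1+J$ such that
\begin{itemize}
\item[{\rm (i)}] $U=\gp{Y}^G$, and the $\Q$-span of $\log Y$ is
invariant under conjugation by $G$;
\item[{\rm (ii)}] $h\in G$ if and only if $u\in U$.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Theorem~\ref{Abelian} to the equation $\bar g^x=\bar h$. If it
has no solution then $h\notin G$. Otherwise set $u=hw(x)^{-1}$ for a
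solution $x$. Let $Y$ consist of the $[g_i,g_j]$ and the $w(y)$,
where $y$ runs over a basis of the lattice $\{y\mid\bar g^y=1\}$.
These are the values of defining relators for $\bar G$, so
$U=\gp{Y}^G$. While there are $y\in Y$ and $g\in X$ with $\log y^g$
outside the span of $\log Y$, adjoin $y^g$ to $Y$. There are at most
$n^2$ such steps. So the conjugating words have length at most
$n^2$, and $Y$ remains small.
\end{proof}

\subsection{Finitely generated approximations}

Let $Y_j$ be the set of conjugates of elements of $Y$ by words of
length at most $j$ in $X$. Put $U_j=\gp{Y_j}$, and let $\Lambda_j$ be
the Lie ring generated by $\log Y_j$. Thus $U=\bigcup_jU_j$.

The Lie algebra $\uu=\Q\Lambda_0$ is $G$-invariant. Each $\Lambda_j$
is a lattice in $\uu$, and $U\leq\exp\uu$. Let $m=\dim\uu$; we may
assume that $m>0$. Denote the Lie ring of integer matrices in $\uu$
by $\uu^\circ$. By forming brackets until their span is stable, we
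find a small basis of $\uu$ inside $\Lambda_0$. From this we compute
a small $\Z$-basis of $\uu^\circ$, and a small positive integer $c_0$
such that $c_0\uu^\circ\subseteq\Lambda_0$.

Let $\mu$ be a small common denominator of the matrices in
$X\cup Y\cup\{u\}$. Define $R_j$ to be the ring of strictly block
upper triangular matrices whose entries at level $k$ lie in
$\mu^{-(2j+1)k}\Z$. Then $R_j\subseteq R_{j+1}$, and
$R_j^g\subseteq R_{j+1}$ for $g\in X$. So the group $1+R_j$ contains
$U_j$ and $u$.

\begin{proposition}\label{Congruence}
Let $t\geq0$.
\begin{itemize}
\item[{\rm (i)}] We can decide whether $u\in U_t$ in time polynomial
in $s$ and $t$.
\item[{\rm (ii)}] If $u\in\exp\uu$, and $u$ lies in the closure of
$U_t$ in $\GL(n,\Q_p)$ for every prime $p$, then $u\in U_t$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $e=n!\,\nu c_0\mu^{(2t+1)n}$. For $j\leq t$, let $\phi_j$ be the
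congruence homomorphism on $1+R_j$ with kernel $1+eR_j$. After a
diagonal conjugation, its image is a subgroup of $\UT(n,\Z/e\Z)$.

If $x\in\exp\uu\cap(1+eR_t)$, then $x$ is an integer matrix congruent
to $1$ modulo $n!\,\nu c_0$. So
$\log x\in\nu c_0\uu^\circ\subseteq\nu\Lambda_0$, and $x\in U_0$ by
Lemma~\ref{LieRing}. Therefore
\[
\tag{$\dagger$} u\in U_t\iff\log u\in\uu\ \text{ and }\
\phi_t(u)\in\phi_t(U_t).
\]

The group $U_{j+1}$ is generated by $U_j$ and the $U_j^g$, $g\in X$.
Inclusion and conjugation by $g$ map $eR_j$ into $eR_{j+1}$, so they
induce computable homomorphisms from the image of $\phi_j$ to the
image of $\phi_{j+1}$. Hence generators of $\phi_j(U_j)$ yield
generators of $\phi_{j+1}(U_{j+1})$. Lemma~\ref{Sift} reduces their
number to at most $n^2$ at each stage, and performs the final test.
This proves (i).

The image of $\phi_t$ is the direct product of the $p$-groups
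$(1+R_t)/(1+p^{v_p(e)}R_t)$, so $\phi_t(U_t)$ is the direct product
of its projections to these factors. Under the hypothesis of (ii),
each projection of $\phi_t(u)$ lies in the corresponding projection
of $\phi_t(U_t)$. Now apply ($\dagger$).
\end{proof}

\section{Analyzing normal closures}
\label{Analysis}

The chain $U_0\leq U_1\leq\cdots$ need not stabilize. For instance,
if $G$ is generated by the affine maps $x\mapsto2x$ and
$x\mapsto x+1$, then $U\cong\Z[1/2]$. We must therefore bound the
first $t$ at which a small element of $U$ appears in $U_t$. By
Proposition~\ref{Congruence}~(ii), this can be done one prime at a
time. We split the $p$-adic closure of $U$ into a part produced by
contraction and a compact quotient. Contracting automorphisms are
used in a similar way in the work of Abels \cite{Abels} on finite
presentability.

Fix a prime $p$. A subscript $p$ denotes tensoring with $\Z_p$. For a
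subspace $\mathfrak v$ of $\uu_p$, put
$\mathfrak v^\circ=\mathfrak v\cap\uu_p^\circ$. Let $K_j$ be the
closure of $U_j$ in $\exp\uu_p$, and put $K=\bigcup_jK_j$. By
Lemma~\ref{LieRing},
\[
\tag{$\ddagger$}\exp(\nu\Lambda_{j,p})\subseteq K_j\subseteq
\exp(\nu^{-1}\Lambda_{j,p}).
\]
Each $K_j$ is an open pro-$p$ subgroup of $\exp\uu_p$.

Let $M_g$ be the matrix of $z\mapsto z^g$ on our basis of
$\uu^\circ$. Choose a polynomially bounded integer $b\geq1$,
independent of $p$, such that $v_p(\nu c_0)\leq b$,
$p^b\log Y\subseteq\uu_p^\circ$, and $p^bM_g$ has entries in $\Z_p$
for all $g\in X$. In particular
$p^b\uu_p^\circ\subseteq\nu\Lambda_{0,p}$.

\subsection{The contracted ideal}

Let $\cc(g)\subseteq\uu_p$ be the sum of the generalized eigenspaces
of $M_g$ for the eigenvalues $\lambda$ with $|\lambda|_p<1$. This
subspace is defined over $\Q_p$. Let $\ee$ be the ideal of $\uu_p$
generated by the $\cc(g)$, $g\in X$.

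\begin{lemma}\label{Invariant}
The ideal $\ee$ is $G$-invariant. All eigenvalues of $g\in X$ on
$\uu_p/\ee$ have absolute value $1$.
\end{lemma}
\begin{proof}
The ideal $\ee_g$ generated by $\cc(g)$ is $g$-invariant. Like every
ideal, it is also $U$-invariant. If $g'\in G$ then $g^{g'}=gy$ for
some $y\in U$, and $y$ acts trivially on the lower central factors of
$\uu_p/\ee_g$. So $g^{g'}$ and $g$ have the same eigenvalues on
$\uu_p/\ee_g$, and none has absolute value less than $1$. Hence
$\cc(g)^{g'}=\cc(g^{g'})\subseteq\ee_g$, which proves invariance. The
second statement follows because $X=X^{-1}$.
\end{proof}

The ideal $L$ of $\uu_p^\circ$ generated by the $\cc(g)^\circ$,
$g\in X$, is a lattice in $\ee$. Let $\kappa_p\geq0$ be the least
integer such that $p^{\kappa_p}\ee^\circ\subseteq L$.

\begin{lemma}\label{Expand}
If $a\geq0$ and $j\geq m(a+\kappa_p+(m+n)b)$, then
$p^{-a}\ee^\circ\subseteq\Lambda_{j,p}$.
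\end{lemma}
\begin{proof}
Let $z\in\cc(g)^\circ$, and let $W$ be the $\Z_p$-span of
$z,zM_g,\ldots,zM_g^{m-1}$. Then $W\subseteq p^{-mb}\uu_p^\circ$. The
characteristic polynomial of $M_g$ on $\cc(g)$ has all non-leading
coefficients in $p\Z_p$. Hence $WM_g\subseteq W$ and
$WM_g^m\subseteq pW$. Taking $i=a+\kappa_p+(m+n)b$, we get
\[
zM_g^{mi}\in p^{i-mb}\uu_p^\circ\subseteq p^{i-(m+1)b}\Lambda_{0,p}.
\]
Conjugation by $g^{-mi}$ gives $p^{(m+1)b-i}z\in\Lambda_{j,p}$.

Now $L$ is spanned by the brackets $[z,y_1,\ldots,y_k]$, for $z$ as
above, $y_1,\ldots,y_k\in\uu_p^\circ$, and $0\leq k<n$. Since
$p^b\uu_p^\circ\subseteq\Lambda_{j,p}$, we conclude that
$p^{-a-\kappa_p}L=p^{(m+n)b-i}L\subseteq\Lambda_{j,p}$.
\end{proof}

By ($\ddagger$) and Lemma~\ref{Expand}, $K$ contains the normal
subgroup $E=\exp\ee$ of $\exp\uu_p$.

\subsection{The compact quotient}

The bounds in this subsection do not involve $\kappa_p$.

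\begin{lemma}\label{Compact}
There is a polynomially bounded $j_0$, independent of $p$, such that
$K=K_{j_0}E$.
\end{lemma}
\begin{proof}
Let $\qq=\uu_p/\ee$, and let $\qq^\circ$ be the image of
$\uu_p^\circ$ in $\qq$. On a basis of $\qq^\circ$ adapted to the lower
central series of $\qq$, each $g\in G$ has a block triangular matrix
with fewer than $n$ diagonal blocks. Denote its block diagonal part
by $d(g)$. The homomorphism $d$ is trivial on $U$, so has abelian
image.

By Lemma~\ref{Invariant}, the characteristic polynomial of $d(g_i)$
lies in $\Z_p[x]$ and has unit constant term. Thus every power of
$d(g_i)$ is a $\Z_p$-linear combination of the $d(g_i)^k$,
$0\leq k<m$. It follows that $d(g)$ has entries in $p^{-rmb}\Z_p$ for
all $g\in G$.

Given a word in $X$, write the matrix of each letter as the sum of
its block diagonal and strictly triangular parts, and expand. A
non-zero term has fewer than $n$ strictly triangular factors, and
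these separate at most $n$ matrices in $d(G)$. So every element of
$G$ acts on $\qq$ with entries in $p^{-b_1}\Z_p$, where
$b_1=n(rm+1)b$. The image of every $\Lambda_j$ therefore lies in
$p^{-n(b+b_1)}\qq^\circ$.

Identify $(\exp\uu_p)/E$ with $\qq$ under the
Baker--Campbell--Hausdorff product, and put $b_2=b+n(b+b_1)$. By
($\ddagger$),
\[
p^b\qq^\circ\subseteq K_0E/E\subseteq K/E\subseteq p^{-b_2}\qq^\circ.
\]
Additive Haar measure on $\qq$ is invariant under this product. Hence
$|K:K_0E|\leq p^{j_0}$, where $j_0=m(b+b_2)$. Each index
$|K_{j+1}E:K_jE|$ is a power of $p$, so $K_{j+1}E=K_jE$ for some
$j\leq j_0$. Then $K_jE$ is normalized by $G$. It is closed and
contains $Y$, so it equals $K$.
\end{proof}

\begin{corollary}\label{Split}
There is a polynomially bounded $a_0$ such that, if $u\in U$, then
$u\in K_{j_0}\exp(\nu p^{-a_0}\ee^\circ)$ for every prime $p$.
\end{corollary}
\begin{proof}
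Write $u=kx$ with $k\in K_{j_0}$ and $x\in E$. The group
$1+R_{j_0}\otimes\Z_p$ contains $u$ and $k$, hence $x$. Therefore
$n!\,\mu^{(2j_0+1)n}\log x\in\ee^\circ$. We may take
$a_0=\lceil\log_2(\nu\,n!\,\mu^{(2j_0+1)n})\rceil$.
\end{proof}

\section{Membership algorithms for matrix groups}
\label{Algorithms}

\subsection{Preliminaries: a bound on $\kappa_p$}

For a monic $f\in\Q[x]$, let $f^+\in\Z_p[x]$ be the product of the
factors $x-\rho$ of $f$ with $|\rho|_p<1$, taken with multiplicity.
For $g\in X$, let $f_g$ be the characteristic polynomial of
$N_g=pM_g^{-m}$.

\begin{lemma}\label{Rows}
The row space of $f_g^+(N_g)$ is $\cc(g)$.
\end{lemma}
\begin{proof}
The row space is the sum of the generalized eigenspaces of $M_g$ for
those $\lambda$ with $v_p(p\lambda^{-m})\leq0$; that is, with
$v_p(\lambda)\geq1/m$. Since $\lambda$ has degree at most $m$ over
$\Q_p$, this is equivalent to $v_p(\lambda)>0$.
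\end{proof}

Let $\F$ be the field generated by those eigenvalues of
$g_1,\ldots,g_r$ that are not units in the ring of algebraic
integers, and put $D=|\F:\Q|$. The Galois group of $\overline\Q$
permutes the at most $n$ diagonal characters of $G$, so $D\leq n!$.

\begin{lemma}\label{Height}
We have $\kappa_p\leq Ds^{O(1)}$ for all $p$.
\end{lemma}
\begin{proof}
Embed $\overline\Q$ in $\overline\Q_p$. Each eigenvalue of $M_g$ is a
quotient of two eigenvalues of $g$. Hence $\ee=0$ unless $p$ divides
$\mu$, and we may assume that $p$ is small.

An automorphism of $\overline\Q$ over $\F$ fixes the non-unit
eigenvalues of $g\in X$ and permutes the others. So it preserves the
valuation of each root of $f_g$, and thus $f_g^+\in\F[x]$. Choose a
small positive integer $c$ such that all $cN_g$ are integer matrices.
The entries of $c^mf_g^+(N_g)$ are then algebraic integers in
$\F\cap\Q_p$ whose complex conjugates have modulus at most
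$2^{s^{O(1)}}$. The same is true of the vectors obtained from its
rows by bracketing fewer than $n$ times with basis elements of
$\uu^\circ$.

By Lemma~\ref{Rows}, these vectors lie in $L$ and span $\ee$. Select
a basis of $\ee$ from among them, and let $\Delta$ be a non-zero
maximal minor of its coordinate matrix. Cramer's rule gives
$\Delta\ee^\circ\subseteq L$. The algebraic integer $\Delta$ divides
its norm from $\F$, which is a non-zero rational integer of modulus
at most $2^{Ds^{O(1)}}$. So $\kappa_p\leq v_p(\Delta)\leq Ds^{O(1)}$.
\end{proof}

\subsection{Testing membership}

By Lemma~\ref{Height}, there is a fixed integer polynomial $P$ such
that
\[
DP(s)\geq\max\{j_0,\ m(a_0+\kappa_p+(m+n)b)\}
\]
for all inputs and all primes $p$. The following procedure uses only
this bound. It never computes a prime $p$ or an ideal $\ee$.

\bigskip

${\tt IsMember}$

\vspace*{1mm}

Input: $S\subseteq\GL(n,\Q)$ such that $G=\gp{S}$ is
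triangularizable, and $h\in\GL(n,\Q)$.

Output: ${\tt true}$ if $h\in G$; ${\tt false}$ otherwise.

\vspace*{1mm}

\begin{enumerate}
\item Construct $Y$ and $u$ by Proposition~\ref{NormalGens}. If this
shows that $h\notin G$, then return ${\tt false}$.
\item If $\log u\notin\uu$, then return ${\tt false}$.
\item $t:=DP(s)$.
\item Compute $\phi_0(U_0),\ldots,\phi_t(U_t)$ as in
Proposition~\ref{Congruence}.
\item If $\phi_t(u)\in\phi_t(U_t)$, then return ${\tt true}$. Else
return ${\tt false}$.
\end{enumerate}

\medskip

\begin{theorem}\label{Main}
${\tt IsMember}$ is correct, and runs in time polynomial in $s$ and
$D$.
\end{theorem}
\begin{proof}
Suppose that $u\in U$. For every prime $p$, Lemma~\ref{Expand} and
($\ddagger$) give $\exp(\nu p^{-a_0}\ee^\circ)\subseteq K_t$. So
$u\in K_t$ by Corollary~\ref{Split}, and then $u\in U_t$ by
Proposition~\ref{Congruence}~(ii). Thus $h\in G$ if and only if
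$u\in U_t$, and correctness follows from ($\dagger$).

To find $D$, we factor the characteristic polynomials of the $g_i$
over $\Q$, discard the factors whose roots are units, and construct
the splitting field of the rest. This takes time polynomial in $s$
and $D$ \cite{Landau}. The other steps are covered by
Propositions~\ref{NormalGens} and \ref{Congruence}~(i).
\end{proof}

\begin{corollary}
Membership in a finitely generated group of invertible upper
triangular matrices, of arbitrary degree, is decidable in polynomial
time over $\Q$, over any fixed number field, and over a Galois number
field given as part of the input.
\end{corollary}
\begin{proof}
Restrict scalars to $\Q$. Over $\overline\Q$, the resulting
representation is the direct sum of the conjugates of the original
one. So it is triangularizable, with eigenvalues in the normal
closure of the given field.
\end{proof}

\begin{remark}\label{Index}
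Let $G\leq\GL(n,\Z[1/\mu])$ be any finitely generated
solvable-by-finite group, and let $\Phi$ be reduction modulo an odd
prime not dividing $\mu$, as in \cite[Section 3.1]{DFO}. The kernel
of $\Phi$ on $G$ is triangularizable \cite{Dixon}. Using a
transversal and Schreier generators, we reduce membership in $G$ to
membership in this kernel. The reduction takes time polynomial in
$s$ and $|\Phi(G)|$, and the latter may be exponential in $n$.
\end{remark}

\subsection{Unrestricted eigenvalues}

For the rest of the paper, $p$ is a fixed prime. The following
problem accounts for the dependence on $D$ in Theorem~\ref{Main}.

\bigskip

$\Cmp$

\vspace*{1mm}

Input: monic $f_1,\ldots,f_k\in\Z[1/p][x]$, and square matrices $A$,
$B$ whose entries are given as integer linear combinations of the
coefficients of $f_1^+,\ldots,f_k^+$.

Output: ${\tt true}$ if $|\det A|_p<|\det B|_p$; ${\tt false}$
otherwise.

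\bigskip

Polynomials are given by their full lists of coefficients. The
leading coefficient of $f_i^+$ is $1$, so integer entries are
allowed. With $A=0$, the question is whether $B$ is non-singular.

\begin{theorem}\label{Upper}
Membership in triangularizable subgroups of $\GL(n,\Z[1/p])$ is
decidable in polynomial time with an oracle for $\Cmp$.
\end{theorem}
\begin{proof}
The eigenvalues of the elements of $X$ are integral over $\Z[1/p]$.
Hence $f_g\in\Z[1/p][x]$, and the contracted ideal is zero at every
prime other than $p$. Instead of reaching $p^{-a_0}\ee^\circ$ by
repeated conjugation, we will approximate it directly.

We first find a basis of $\ee$. Starting with the rows of the
matrices $c^mf_g^+(N_g)$ in the proof of Lemma~\ref{Height}, we
retain a vector if it is independent of those already retained. The
brackets of each retained vector with the basis elements of
$\uu^\circ$ become further candidates. There are polynomially many
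candidates, and their coordinates are small integer combinations of
the coefficients of the $f_g^+$. We also maintain a non-zero maximal
minor of the retained vectors. A candidate is independent precisely
when some bordering minor is non-zero. In that event we pass to a
bordering minor of largest absolute value. The oracle makes all these
decisions.

Let $\Delta$ be the final minor, and let $z_1^*,\ldots,z_k^*$ be the
basis of $\ee$ that forms an identity matrix in the columns of
$\Delta$. Our choice of minors is Gaussian elimination with a largest
entry of each new row as pivot. So the $z_i^*$ have coordinates in
$\Z_p$, and they form a $\Z_p$-basis of $\ee^\circ$. Each coordinate
is $\Delta'/\Delta$, where $\Delta'$ arises from $\Delta$ by
replacing one column. For $\gamma\in\Z$, the difference
$\Delta'-\gamma\Delta$ is again a determinant of the permitted kind.
Queries $|\Delta'-\gamma\Delta|_p<|p^j\Delta|_p$ therefore yield the
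$p$-adic digits of the coordinate, at a cost of at most $p$ queries
per digit.

Put $a=a_0+v_p(\nu c_0)$. Compute small $z_i\in\uu^\circ$ with
$z_i\equiv z_i^*$ modulo $p^a\uu_p^\circ$, and set
$z_i'=c_0p^{-a}z_i$. Then $z_i'\in\Lambda_{0,\ell}$ for each prime
$\ell\neq p$. Also $z_i'\in\ee+\Lambda_{0,p}$, so
$z_i'\in\Lambda_{j,p}$ for some $j$ by Lemma~\ref{Expand}. Hence
$z_i'\in\Lambda_j$, and $\exp(\nu z_i')\in U$ by
Lemma~\ref{LieRing}.

Adjoin these small elements to $Y$, and denote the resulting objects
by $U_j'$, $\Lambda_j'$, $K_j'$. Neither $U$ nor $\uu$ changes. Now
$\Lambda_{0,p}'$ contains every $\nu c_0p^{-a}z_i^*$, and hence
contains $p^{-a_0}\ee^\circ$. So
$\exp(\nu p^{-a_0}\ee^\circ)\subseteq K_0'$. Keep the original values
of $j_0$ and $a_0$. If $u\in U$, then Corollary~\ref{Split} shows
that $u$ lies in the closure of $U_{j_0}'$ at every prime. By
Proposition~\ref{Congruence}, applied to the enlarged set, $u\in U$
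if and only if $u\in U_{j_0}'$, and this can be decided in polynomial
time.
\end{proof}

\section{Lower bounds}
\label{Hardness}

We now prove the converse of Theorem~\ref{Upper}. Commutators of
contracted elements can be central in $G$, and we use them to encode
linear equations over the $\Z_p$-module $\DD=\Q_p/\Z_p$. For
$T\in\SL(N,\Z[1/p])$ and $c\geq0$, put
\[
Z(T,c)=\sum_{j\in\Z}p^c\,\Z^NT^j\subseteq\Z[1/p]^N,
\]
and let $\bar Z(T,c)$ be the image of this group in $\DD^N$.

\begin{lemma}\label{Gadget}
Let $f\in\Z[1/p][x]$ be monic of degree $d$, and suppose that
$k=\deg f^+<d$. Let $\bar W\leq\DD^d$ consist of the coefficient
vectors of
\[
(\gamma_0+\gamma_1x+\cdots+\gamma_{d-k-1}x^{d-k-1})f^+(x),\qquad
\gamma_i\in\DD.
\]
In polynomial time we can construct $T\in\SL(2d,\Z[1/p])$ and a power
$p^{c_1}$ such that $\bar Z(T,c)=\bar W\oplus\bar W$ for all
$c\geq c_1$.
\end{lemma}
\begin{proof}
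Identify $\Q_p^d$ with $\Q_p[x]/(f)$, and let $C$ be the matrix of
multiplication by $x$. Then $\Q_p^d=W\oplus W'$, where $W$ is the
image and $W'$ is the kernel of $f^+(C)$. The image of $W$ in $\DD^d$
is $\bar W$. Put
\[
M=p^{-1}C^d,\qquad
T=\begin{pmatrix}M&-1_d\\1_d&0\end{pmatrix}.
\]
Each root of $f^+$ has valuation at least $1/d$, and the other roots
of $f$ have valuation at most $0$. So the eigenvalues of $M$ have
absolute value greater than $1$ on $W$, and at most $1$ on $W'$.
Since $T+T^{-1}=\mathrm{diag}(M,M)$, no eigenvalue of $T$ on
$W\oplus W$ has absolute value $1$, while all those on $W'\oplus W'$
do.

The $\Z_p$-span of $Z(T,c)$ is open and invariant under $T^{\pm1}$.
It therefore contains every vector contracted to $0$ by $T$ or by
$T^{-1}$, and hence contains $W\oplus W$. On the quotient by
$W\oplus W$, every power of $T$ is a $\Z_p$-linear combination of the
$T^i$, $0\leq i<2d$. Choose $c_1$ so that $p^{c_1}T^i$ is integral
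for these $i$. Then $Z(T,c)\subseteq(W\oplus W)+\Z_p^{2d}$ for
$c\geq c_1$. Since $Z(T,c)$ and its $\Z_p$-span have the same image
in $\DD^{2d}$, the lemma follows.
\end{proof}

\begin{theorem}\label{Lower}
There is a polynomial-time many-one reduction from $\Cmp$ to
membership in triangularizable, center-by-metabelian subgroups of
$\SL(n,\Z[1/p])$. Hence $\Cmp$ and membership in triangularizable
subgroups of $\GL(n,\Z[1/p])$ are equivalent under polynomial-time
Turing reductions.
\end{theorem}
\begin{proof}
We have $|\det A|_p<|\det B|_p$ if and only if some $\gamma\in\DD$
satisfies
\[
\tag{$*$}(\det B)\gamma=1/p,\qquad(\det A)\gamma=0.
\]
Indeed, the first equation is solvable just when $\det B\neq0$, and
then every solution has order $p^{v_p(\det B)+1}$.

We convert ($*$) into a system of linear equations with integer
coefficients. Its unknowns come in blocks, and each block ranges over
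a group $\bar Z(T,c)$ from Lemma~\ref{Gadget}. The polynomial $x-1$
supplies unconstrained unknowns. Multiplying each $f_i$ by $x-1$ does
not change $f_i^+$, so we may assume that $\deg f_i^+<\deg f_i$. In
the first half of a block for $f_i$, equate to zero the coefficients
in degrees above $\deg f_i^+$. As $f_i^+$ is monic, this half-block
then ranges exactly over the coefficient vectors of $\gamma_0f_i^+$,
$\gamma_0\in\DD$. Its coefficient in degree $\deg f_i^+$ is
$\gamma_0$. Using fresh blocks, we can thus impose the relation
$\eta'=\alpha\eta$ between two unknowns, where $\alpha$ is any
coefficient of an $f_i^+$, or any entry of $A$ or $B$.

By \cite{MV}, the determinant has an algebraic branching program that
can be constructed in polynomial time. That is, it is obtained from
$1$ in polynomially many steps, each of which forms an integer
combination of earlier values or multiplies an earlier value by a
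matrix entry. Starting these programs at $\gamma$ rather than $1$, we
express ($*$) by a system of the required form.

Let $T\in\SL(N,\Z[1/p])$ now be the direct sum of the matrices for
all blocks, and let $c$ be the largest $c_1$. Put $Z=Z(T,c)$. We have
constructed an integer $N\times l$ matrix $H$ such that ($*$) is
solvable if and only if $\beta=(1/p,0,\ldots,0)$ lies in
$ZH+\Z_p^l$. Since $\beta$ and the vectors in $ZH$ have entries in
$\Z[1/p]$, this is equivalent to $\beta\in ZH+\Z^l$.

It remains to realize $ZH+\Z^l$ in a matrix group. In degree
$n=1+N+l$, set
\[
\sigma(z,F,w)=\begin{pmatrix}1&z&w\\0&1_N&F\\0&0&1_l\end{pmatrix},
\qquad\tau=\mathrm{diag}(1,T,1_l).
\]
Then
\begin{align*}
\sigma(z,F,w)\sigma(z',F',w')&=\sigma(z+z',F+F',w+w'+zF'),\\
\sigma(z,F,w)^\tau&=\sigma(zT,T^{-1}F,w).
\end{align*}
Let $G$ be generated by $\tau$, $\sigma(0,H,0)$, the $\sigma(z,0,0)$
for $z$ in a basis of $p^c\Z^N$, and the $\sigma(0,0,w)$ for $w$ in a
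basis of $\Z^l$. The displayed rules show that
\[
\Sigma=\{\sigma(z,F,w)\mid z\in Z,\ F\in\Z[T^{\pm1}]H,\
w\in ZH+\Z^l\}
\]
is a group normalized by $\tau$. Moreover $\Sigma\leq G$, because
$[\sigma(z,0,0),\sigma(0,H,0)]=\sigma(0,0,zH)$. So
$G=\gp{\tau}\Sigma$. This group is triangularizable and
center-by-metabelian. Comparing diagonal blocks, we see that
$\sigma(0,0,\beta)\in G$ if and only if
$\sigma(0,0,\beta)\in\Sigma$; that is, if and only if
$\beta\in ZH+\Z^l$.
\end{proof}

\emph{Symbolic determinant identity testing}, also known as Edmonds'
problem, asks whether $\det(A_0+x_1A_1+\cdots+x_kA_k)$ is the zero
polynomial, for given square integer matrices $A_i$. Kabanets and
Impagliazzo \cite{KI} proved that if this problem is in
$\mathrm P$, then either
$\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no
arithmetic formulas of polynomial size. In the next proof we replace
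the variables by algebraic numbers, an idea used by Chen and Kao
\cite{CK}.

\begin{corollary}\label{SDIT}
For each prime $p$, symbolic determinant identity testing reduces in
polynomial time to membership in center-by-metabelian subgroups of
$\SL(n,\Z[1/p])$. Hence, if membership in solvable subgroups of
$\GL(n,\Q)$ is in $\mathrm P$, then either
$\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no
arithmetic formulas of polynomial size.
\end{corollary}
\begin{proof}
Suppose that the $A_i$ have degree $d$. Let $\ell_1,\ldots,\ell_k$ be
the first $k$ primes greater than $\max\{d,p+1\}$, and put
$f_i=(x+1)^{\ell_i}-(p+1)$. Since $0$ is a simple root of $f_i$
modulo $p$, we have $f_i^+=x-\alpha_i$ for some $\alpha_i\in\Z_p$.
Since $p+1$ is not an $\ell_i$th power, $f_i$ is irreducible over
$\Q$.

The degrees of the $\alpha_i$ are pairwise coprime. So the monomials
$\prod\alpha_i^{e_i}$, $0\leq e_i<\ell_i$, are linearly independent
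over $\Q$. The symbolic determinant has degree at most $d$, and is
therefore non-zero if and only if $B=A_0+\sum\alpha_iA_i$ is
non-singular. This is an instance of $\Cmp$ with $A=0$. Now apply
Theorem~\ref{Lower}.
\end{proof}

\begin{remark}
Edmonds' problem has a randomized polynomial-time solution. We do
not know whether $\Cmp$ has one. By Theorem~\ref{Lower}, this is the
same as asking whether membership in triangularizable subgroups of
$\GL(n,\Z[1/p])$ is in $\mathrm{BPP}$.
\end{remark}

\end{document}
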